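\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Selling a New Product Robustly under an Arbitrary Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts a price and informs a buyer about product fit. The buyer may then pay to inspect an outside option, of which the seller knows only the mean and range. Zhang (2025) finds the strategy with the best revenue guarantee when the match value is zero or one. I characterize it for every prior, search cost, and outside-option mean. Some optimal policy always has a U-shaped density of posteriors, whose rising part is determined by its falling part. I identify exactly the parameters at which counterparts of Zhang's three policies remain optimal for all priors. For priors with a decreasing density I construct the optimal information explicitly, and a new form of disclosure appears. Under a regularity condition, Zhang's downward price jump becomes a gradual decline.
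\end{abstract}

\section{Introduction}

A new product can suit a buyer perfectly, tolerably, or not at all. Through trials and demonstrations, its seller decides how finely the buyer can tell these cases apart. She often makes this decision with little knowledge of what else the buyer could find by shopping around.

Zhang (2025) models such a seller as maximizing her worst-case revenue over all outside-option distributions with a given mean and range. When the match value is zero or one, Zhang shows that one of three policies is optimal. Uniform information hedges against the unknown distribution, full information deters search, and mixture information does some of each. The restriction to two match values is described there as crucial for tractability. This paper asks what the seller should do without it, and which of the conclusions survive.

The first result holds for every prior and all parameters. The seller's choice reduces to one convex function, which describes the buyer's moderately favorable impressions. This function determines the more favorable impressions by a reflection, and it determines the price by an explicit formula. The resulting density of posteriors first falls and then rises.

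The second result says when the density can be taken to be flat. Let $\xi$ be the mean outside option and $s$ the search cost. Uniform information is optimal for every prior if and only if $s\le \xi(1-\xi)^2/(1+\xi)^2$, which is Zhang's lower cutoff. Counterparts of the three policies suffice for every prior if and only if this inequality holds or $\xi\le1/2$. In that region the whole problem is a maximization over two numbers.

I then turn to priors with a decreasing density. When $\xi\le1/2$, the seller chooses one cutoff, reveals match values below it, garbles those above it, and charges the average excess of the match value over the cutoff. When $\xi>1/2$, one scalar equation gives the optimal information at each price. For some parameters the seller must then reproduce the prior on one interval of posteriors and leave the next interval empty. No policy made of atoms and uniform pieces is optimal there.

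Section~\ref{s:model} sets out the model, Section~\ref{s:main} states the results, and Section~\ref{s:conc} concludes. The proofs are in Appendix~\ref{s:proofs}.

\subsection{Related Literature}

The model is that of Zhang (2025), which builds on Armstrong and Zhou (2016). The hedging and deterrence roles of information and the cutoff $B_2$ below come from that paper. It also notes that two separate affine segments can arise at certain suboptimal prices, which is an instance of the U-shape found here. Zhang reports that a supplementary appendix discusses the difficulty of continuous match values and extends some qualitative insights. I have not seen that appendix and use nothing from it.

Sapiro-Gheiler (2024) studies the problem without prices or search costs. He solves the binary case and shows, for a class of unimodal priors and for finite priors, that truncated uniform distributions are optimal when the mean outside option is small or large. Uniform posteriors also arise under competition among senders (Boleslavsky and Cotton, 2015; Hwang, Kim, and Boleslavsky, 2019). Threshold information goes back to Anderson and Renault (2006). Du, Fu, Qin, and Wang (2026) allow general priors in a different problem, where the outside-option distribution is known and the buyer inspects the seller's own product.

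I borrow several tools. Effective values are due to Armstrong (2017) and Choi, Dai, and Kim (2018). The restrictions that search places on their distribution also matter in Au and Whitmeyer (2023) and Sato and Shirakawa (2026). Lemma~\ref{l:attain} is a form of a standard fact about the increasing convex order (Shaked and Shanthikumar, 2007, Section 4.A). The upper bounds for decreasing densities follow the price-function idea of Dworczak and Martini (2019). The main new step is Proposition~\ref{p:guarantee}, an exact description of what the seller can guarantee.

\section{The Model}\label{s:model}

Buyer is risk neutral. Her match value $x$ has an arbitrary distribution $F$ on $[0,1]$, with mean $\mu$. Write
\[
\bar F=1-F,\qquad C(y)=\E(x-y)^+,\qquad e(y)=C(y)/\bar F(y)=\E[x-y\mid x>y].
\]
Seller has no costs. She commits to a price $p\ge0$ and a signal about $x$. Let $w$ be Buyer's posterior mean, or \emph{posterior} for short. A distribution $H$ of $w$ is generated by some signal if and only if it has mean $\mu$ and $\E_H(w-y)^+\le C(y)$ for all $y\ge0$ (Blackwell, 1953; Gentzkow and Kamenica, 2016). Call such an $H$ \emph{feasible}, and call $(p,H)$ a \emph{selling strategy}.

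After seeing $(p,H)$, Nature picks a distribution $G$ on $[0,1]$ with mean $\xi\in(0,1)$. The outside option $v\sim G$ is independent of $x$ and the signal. Buyer knows $G$ and can learn $v$ at cost $s\in(0,\xi)$. Her reservation value $a$ solves $\E_G(v-a)^+=s$. She buys at once if $w-p\ge a$. Otherwise she searches, and she comes back to buy if and only if $w-p>v$.

Let $D(z)=\Prob(w-p\ge z)$ for $z\ge0$, and let $D(z+)$ be its right limit. Demand is
\begin{equation}\label{e:demand}
\E_G\big[D(v+)\mathbf 1\{v<a\}+D(a)\mathbf 1\{v\ge a\}\big].
\end{equation}
A strategy \emph{guarantees demand $V$} if \eqref{e:demand} is at least $V$ for every $G$. Let $\Pi^*$ be the supremum of $pV$ over all strategies and the demands they guarantee. A strategy attaining $\Pi^*$ is \emph{robustly optimal}.

Two constants recur:
\[
m=\xi-s,\qquad b=1-s/\xi=m/\xi .
\]
The \emph{effective outside option} $\min\{v,a\}$ has mean $m$. The bounds $v-a\le(v-a)^+\le v(1-a)$ for $a\in[0,1]$ give $a\in[m,b]$. A posterior of at least $p+b$ therefore deters search under every $G$. If $C(m)=0$, Nature holds revenue to zero by setting $v=\xi$, so I assume $C(m)>0$.

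\subsection{Discussion of the Model}

The only departure from Zhang (2025) is that $F$ need not be supported on $\{0,1\}$. This has two consequences. Seller faces a continuum of constraints on $H$ in place of one. In addition, Zhang's device of letting Nature choose any effective outside option on $[0,b]$ with mean $m$ can now understate $\Pi^*$. I therefore work with Nature's exact choice set.

\section{Main Results}\label{s:main}

\subsection{What Information Can Guarantee}

To induce reservation value $a$, Nature must put probability at least $\pi(a)=s/(1-a)$ on $v\ge a$. The rest of the effective outside option must then be low enough on average. Define, for $a\in[m,b]$,
\[
\rho(a)=\frac{\pi(a)}{1-\pi(a)}=\frac{s}{1-s-a},\qquad \kappa(a)=m-\rho(a)(a-m).
\]
Then $\pi(a)a+(1-\pi(a))\kappa(a)=m$. The map $\kappa$ is a decreasing bijection from $[m,b]$ to $[0,m]$; let $r$ be its inverse. Seller can afford weak demand at $a$ if she has strong demand at $\kappa(a)$. The following definitions make this exchange precise.

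A \textbf{profile} is a continuous, convex, decreasing function $L:[0,m]\to(0,1]$.\footnote{Monotonicity is weak unless stated otherwise.} With $V=L(m)$, its \textbf{reflection} and its \textbf{target} are
\[
R_L(a)=V-\frac{L(\kappa(a))-V}{\rho(a)},\qquad
D_L(z)=\begin{cases}L(z),&0\le z\le m,\\ \max\{R_L(z),0\},&m<z\le b,\\ 0,&z>b.\end{cases}
\]
The reflection is concave and decreasing on $[m,b]$. The \textbf{top} $c$ of the profile is the zero of $R_L$, or $b$ if there is none.

\begin{proposition}\label{p:guarantee}
A selling strategy guarantees demand $V>0$ if and only if $D\ge D_L$ for some profile $L$ with $L(m)=V$.
\end{proposition}

An affine profile $L(z)=\alpha-\beta z$ reflects into the same line. I call it \textbf{uniform} if $\alpha\le\beta b$, a \textbf{mixture} if $\alpha>\beta b>0$, and a \textbf{threshold} if $\beta=0$. These correspond to Zhang's uniform, mixture, and full information. Only the last two have an atom at the search-deterring posterior $p+b$.

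\subsection{Robustly Optimal Selling Strategy}

Let $T(q)=\int_0^qF^{-1}(1-u)\,du$, so that $T(q)/q$ is the mean of the best fraction $q$ of match values. Define
\begin{equation}\label{e:price}
P(L)=\inf_{0<q\le L(0)}\ \frac1q\left[T(q)-\int_0^b\min\{q,D_L(z)\}\,dz\right].
\end{equation}
Given $p\ge0$ and $L$, let $W=W_{p,L}$ be a nonnegative random variable with $\Prob(W\ge y)=D_L((y-p)^+)$ for $y>0$.

\begin{theorem}[Robustly optimal selling strategy]\label{t:main}
For every prior $F$ and all $0<s<\xi<1$,
\[
\Pi^*=\max_{L}\ L(m)\,P(L),
\]
and the maximum over profiles is attained. If $L$ is a maximizer, it is robustly optimal to charge $p=P(L)$ and to give the posterior the distribution of $\max\{W_{p,L},y_0\}$, where the constant $y_0\in[0,\mu]$ makes the mean equal to $\mu$. Conversely, every robustly optimal strategy has $p=P(L)$ and $D\ge D_L$ for some maximizer $L$.
\end{theorem}

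The optimal policy thus pools the worst impressions at the floor $y_0$. Above the floor, its density is $-D_L'(w-p)$, which falls on $(p,p+m)$ and rises on $(p+m,p+c)$. The only other possible atom is at $p+b$.

\begin{corollary}\label{c:finite}
If $F$ has $n$ support points, some maximizer is piecewise linear with at most $n+1$ kinks.
\end{corollary}

Rounding a prior down to a grid of mesh $\varepsilon$ lowers each $P(L)$ by at most $\varepsilon$. These finite-dimensional problems therefore approximate any other to within $\varepsilon$.

When are kinks needed? Call a class of profiles \emph{sufficient} at $(\xi,s)$ if it contains a maximizer for every prior. Let $B_2(\xi)=\xi(1-\xi)^2/(1+\xi)^2$.

\begin{theorem}[When simple policies suffice]\label{t:affine}\
\begin{itemize}
\item[(i)] Uniform profiles are sufficient if and only if $s\le B_2(\xi)$.
\item[(ii)] Affine profiles are sufficient if and only if $\xi\le1/2$ or $s\le B_2(\xi)$.
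\end{itemize}
When affine profiles are sufficient, every prior satisfies
\begin{equation}\label{e:two}
\Pi^*=\max_{0\le\beta m<\alpha\le1}(\alpha-\beta m)\inf_{0<q\le\alpha}\frac1q\int_0^q\Big[F^{-1}(1-u)-\min\Big\{b,\frac{\alpha-u}{\beta}\Big\}\Big]du,
\end{equation}
where the inner minimum is $b$ if $\beta=0$.
\end{theorem}

Bending the profile replaces some very high posteriors by moderate ones. While the odds $\rho(a)$ are at most one, Seller can undo the bend by garbling and keep her guarantee. This is always so if $\xi\le1/2$, since $\rho(b)=\xi/(1-\xi)$. Once the odds exceed one, a bend can pay because high match values are scarce and moderate ones are not. With match values zero and one, Zhang's theorem shows that it never pays at the optimal price. The proof of (ii) shows that it can pay even with two match values, if the lower one is positive.\footnote{The method also covers the problem of Sapiro-Gheiler (2024) for every prior and every mean. Set $s=p=0$, so that $m=\xi$ and $b=1$. The guarantee is then the convex envelope of $z\mapsto D(z+)$ on $[0,1]$, evaluated at $\xi$. If it is positive, a supporting line at $\xi$ is a uniform profile. By Lemma~\ref{l:attain}, the sender's value is the supremum of $\alpha-\beta\xi$ over uniform profiles with $P(L)\ge0$.}

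\subsubsection{Priors with a Decreasing Density}

For $\xi\le1/2$, define on $[m,b]$
\[
\chi(y)=\begin{cases}1-m/(2y),&m\le y\le b/2,\\ 1-2\xi(1-y/b),&b/2\le y\le b.\end{cases}
\]
Write $U[\cdot,\cdot]$ for a uniform distribution and $\delta_y$ for the point mass at $y$.

\begin{theorem}[Weak outside options]\label{t:weak}
Let $\xi\le1/2$. For every prior,
\[
\Pi^*\le\max_{y\in[m,b]}\chi(y)C(y).
\]
If $F$ has a decreasing density on $[0,1]$, equality holds. In that case, for any maximizer $y^*$, it is robustly optimal to charge $p=e(y^*)$, to reveal $x$ when $x<y^*$, and to garble the values $x\ge y^*$ into the following distribution of posteriors:
\begin{itemize}
\item[(1)] $U[m,m+2p]$ if $y^*=m$, and $U[p,p+2y^*]$ if $m<y^*\le b/2$;
\item[(2)] $\theta\,U[p,p+b]+(1-\theta)\delta_{p+b}$ with $\theta=2(1-y^*/b)$, if $b/2<y^*<b$;
\item[(3)] $\delta_{p+b}$ if $y^*=b$.
\end{itemize}
\end{theorem}

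Seller earns a share $\chi(y)$ of the surplus $C(y)$ above her cutoff. Pure hedging yields half of $C(m)$, and pure deterrence yields all of the smaller amount $C(b)$.

Now let $\xi>1/2$, and let $F$ have a decreasing, right-continuous density $f$. Fix a price $p>0$ with $C(p+m)>0$; other prices guarantee no revenue. Put $Q(z)=\bar F(p+z)$ and
\[
L_{k,\beta}(z)=\begin{cases}Q(z),&0\le z\le k,\\ Q(k)-\beta(z-k),&k\le z\le m.\end{cases}
\]
With $\bar k=\min\{m,2\xi-1\}$ and $\bar\beta(k)=Q(k)/(2(m-k))$, consider the path of pairs $(k,\beta)$ formed by
\begin{center}
(a) $0\le k\le\bar k$, $\beta=0$;\quad (b) $k=\bar k<m$, $0<\beta<\bar\beta(k)$;\quad (c) $\bar k\le k<m$, $\beta=\bar\beta(k)$.
\end{center}

\begin{theorem}[Strong outside options]\label{t:strong}
In this setting, the largest demand $V(p)$ that can be guaranteed at price $p$ is as follows, and $\Pi^*=\max_ppV(p)$.
\begin{itemize}
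\item[(i)] If $e(p)\ge b$, it is optimal to reveal only whether $x\ge y$, where $\E[x\mid x\ge y]=p+b$, or $y=0$ if $\mu\ge p+b$. Then $V(p)=\bar F(y)$.
\item[(ii)] If $e(p)<b$, the path contains a pair with $\beta\le f(p+k)$ and
\begin{equation}\label{e:root}
\int_k^bD_{L_{k,\beta}}(z)\,dz=C(p+k).
\end{equation}
For any such pair, it is optimal to reveal $x$ when $x<p+k$ and to garble the remaining values so that $D=D_{L_{k,\beta}}$. Then $V(p)=Q(k)-\beta(m-k)$.
\end{itemize}
\end{theorem}

The next result shows that curved profiles cannot be dropped from Theorem~\ref{t:main}, even at the optimal price.

\begin{corollary}\label{c:gap}
Let $1-\xi\le s\le\xi/2$, and let $F$ have a strictly decreasing density on $[0,1]$. For every robustly optimal $(p,H)$ there are $0\le k_0<k<m$ such that $H=F$ on $(p+k_0,p+k)$ and $H$ puts no mass on $(p+k,p+r(k))$.
\end{corollary}

\subsection{Comparative Statics}

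With match values zero and one, the optimal price jumps down when Seller begins to deter search (Zhang, 2025, Theorem 2). With a regular prior the price still falls, but it does so continuously.

\begin{corollary}\label{c:cs}
Let $\xi<1/2$. Suppose $F$ has a decreasing density that is positive on $[0,1)$, and $e$ is strictly decreasing. Then $y^*$ in Theorem~\ref{t:weak} is unique, and there are $0<s_1<s_2<\xi$ such that cases (1), (2), and (3) apply on $(0,s_1]$, $(s_1,s_2)$, and $[s_2,\xi)$, respectively. The price $e(y^*)$ is continuous in $s$. It is strictly increasing in cases (1) and (3), and strictly decreasing in case (2).
\end{corollary}

Under the uniform prior, for example, $s_1=\xi(2-3\xi)/(2-\xi)$ and $s_2=\xi/(1+\xi)$. Easier search raises the price on this whole interval.

\section{Conclusion}\label{s:conc}

Hedging and deterrence continue to organize robust selling under an arbitrary prior. If the outside option is weak on average or search is cheap, they lead to the same three kinds of policy as in the binary model. Otherwise the seller may gain by exploiting the link between a high reservation value and low realizations of the outside option, and her information becomes U-shaped. In that region I have no closed form for general priors. Theorem~\ref{t:main} leaves a maximization over one convex function, which Corollary~\ref{c:finite} makes finite-dimensional for finite priors and Theorem~\ref{t:strong} reduces to a choice of price for decreasing densities.

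\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Anderson, S. P., and R. Renault (2006): ``Advertising Content,'' \emph{American Economic Review}, 96.

Armstrong, M. (2017): ``Ordered Consumer Search,'' \emph{Journal of the European Economic Association}, 15.

Armstrong, M., and J. Zhou (2016): ``Search Deterrence,'' \emph{Review of Economic Studies}, 83.

Au, P. H., and M. Whitmeyer (2023): ``Attraction versus Persuasion: Information Provision in Search Markets,'' \emph{Journal of Political Economy}, 131.

Blackwell, D. (1953): ``Equivalent Comparisons of Experiments,'' \emph{Annals of Mathematical Statistics}, 24.

Boleslavsky, R., and C. Cotton (2015): ``Grading Standards and Education Quality,'' \emph{American Economic Journal: Microeconomics}, 7.

Choi, M., A. Y. Dai, and K. Kim (2018): ``Consumer Search and Price Competition,'' \emph{Econometrica}, 86.

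Du, Z., H. Fu, Y. Qin, and Z. Wang (2026): ``Algorithmic Information Design for Searchers with Uncertain Alternatives,'' arXiv:2606.03527.

Dworczak, P., and G. Martini (2019): ``The Simple Economics of Optimal Persuasion,'' \emph{Journal of Political Economy}, 127.

Gentzkow, M., and E. Kamenica (2016): ``A Rothschild--Stiglitz Approach to Bayesian Persuasion,'' \emph{American Economic Review}, 106.

Hwang, I., K. Kim, and R. Boleslavsky (2019): ``Competitive Advertising and Pricing,'' working paper.

Richter, H. (1957): ``Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten,'' \emph{Bl\"atter der DGVFM}, 3.

Sapiro-Gheiler, E. (2024): ``Persuasion with Ambiguous Receiver Preferences,'' \emph{Economic Theory}, 77; arXiv:2109.11536.

Sato, H., and R. Shirakawa (2026): ``Feasible Search Behavior,'' arXiv:2609.16431.

Shaked, M., and J. G. Shanthikumar (2007): \emph{Stochastic Orders}, Springer.

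Zhang, K. (2025): ``Uncharted Waters: Selling a New Product Robustly,'' arXiv:2508.04134.
\par}

\appendix
\section{Proofs and Omitted Details}\label{s:proofs}

\subsection{Omitted Details}

The function $\rho$ is increasing, and $\rho(a)\le1$ if and only if $a\le1-2s$. Direct calculation gives
\begin{gather}
\kappa(a)=\frac{m-\xi a}{1-s-a},\qquad r(k)=\frac{m-(1-s)k}{\xi-k},\notag\\
r'(k)=-\frac{s(1-\xi)}{(\xi-k)^2},\qquad \rho(r(k))=\frac{\xi-k}{1-\xi}.\label{e:r}
\end{gather}
The definition of the reflection is equivalent to
\begin{equation}\label{e:pair}
\pi(a)R_L(a)+(1-\pi(a))L(\kappa(a))=V,
\end{equation}
and to $sR_L(a)=(1-a)V-(1-s-a)L\big(\frac{m-\xi a}{1-s-a}\big)$. The subtracted term is the perspective of a convex function evaluated along a line, so it is convex in $a$. Hence $R_L$ is concave. Since $R_L\le V=R_L(m)$, it is also decreasing.

For a nonnegative random variable $X$, write $C_X(y)=\E(X-y)^+=\int_y^\infty\Prob(X>t)\,dt$. I often use the \emph{crossing rule}: if a function on $[y,\infty)$ has integral zero and is first nonnegative and then nonpositive, its integral over every $[t,\infty)$ with $t\ge y$ is nonpositive.

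\subsection{Proof of Proposition~\ref{p:guarantee}}

\begin{lemma}\label{l:nature}
Let $a\in[m,b]$. A distribution is the law of $\min\{v,a\}$ under some admissible $G$ with reservation value $a$ if and only if it is supported on $[0,a]$, has mean $m$, and has mass at least $\pi(a)$ at $a$.
\end{lemma}

\begin{proof}
Necessity follows from $\min\{v,a\}=v-(v-a)^+$ and $s=\E(v-a)^+\le(1-a)\Prob(v\ge a)$. For sufficiency, move mass $\pi(a)$ from $a$ to $1$ and call the result $G$.
\end{proof}

\emph{Sufficiency.} Suppose $D\ge D_L$. Since $D_L$ is continuous on $[0,b]$, also $D(z+)\ge D_L(z)$ for $z<b$. By Lemma~\ref{l:nature}, the effective outside option has law $\pi(a)\delta_a+(1-\pi(a))\nu$, where $\nu$ is a distribution on $[0,a]$ with mean $\kappa(a)$. Demand is therefore at least $\pi(a)R_L(a)+(1-\pi(a))\int D_L\,d\nu$. By \eqref{e:pair}, it suffices to show that $\int D_L\,d\nu\ge L(\kappa(a))$.

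If $a\in\{m,b\}$, then $\nu$ is degenerate and this is immediate. Otherwise let $\ell$ be a supporting line of $L$ at $\kappa(a)$. We have $\ell(m)\le V=R_L(m)$. Also $\pi(a)\ell(a)+(1-\pi(a))L(\kappa(a))=\ell(m)\le V$, so \eqref{e:pair} gives $\ell(a)\le R_L(a)$. By concavity, $\ell\le R_L$ on $[m,a]$. Thus $\ell\le D_L$ on $[0,a]$, and $\int D_L\,d\nu\ge\ell(\kappa(a))=L(\kappa(a))$.

\emph{Necessity.} Suppose demand $V$ is guaranteed. Taking $G=\delta_\xi$ gives $D(m)\ge V$. Set $\tilde D(z)=D(z+)$ for $0\le z<m$ and $\tilde D(m)=V$. Let $L(z)$ be the infimum of $\int\tilde D\,d\nu$ over distributions $\nu$ on $[0,m]$ with mean $z$.

Then $L$ is convex, $V\le L\le\tilde D\le D$, and $L(m)=V$. So $L$ is decreasing, and it is continuous on $(0,m]$. Markov's inequality gives $L(z)\ge\tilde D(\eta)(1-z/\eta)$ for $\eta\in(0,m)$. As $\tilde D$ is right-continuous, $L$ is continuous at $0$ too. Hence $L$ is a profile.

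Fix $a\in(m,b]$ and a distribution $\nu$ on $[0,m]$ with mean $\kappa(a)$. Let $\varepsilon$ be the mass that $\pi(a)\delta_a+(1-\pi(a))\nu$ puts on $m$. Delete this mass and renormalize. The mean stays $m$ and the mass at $a$ does not fall, so Lemma~\ref{l:nature} shows that Nature can induce the result. Therefore
\[
\pi(a)D(a)+(1-\pi(a))\int_{[0,m)}\tilde D\,d\nu\ge(1-\varepsilon)V.
\]
Add $\varepsilon V$ to both sides and take the infimum over $\nu$. This gives $\pi(a)D(a)+(1-\pi(a))L(\kappa(a))\ge V$. By \eqref{e:pair}, $D(a)\ge R_L(a)$. \qed

\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:finite}}

\begin{lemma}\label{l:attain}
For $p\ge0$ and a profile $L$, the following are equivalent: (i) some feasible $H$ has $D\ge D_L$ at price $p$; (ii) $C_W\le C$ on $[0,\infty)$; (iii) $p\le P(L)$. When they hold, the law of $\max\{W,y_0\}$ in Theorem~\ref{t:main} is such an $H$.
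\end{lemma}

\begin{proof}
Under (i), $w$ stochastically dominates $W$, so $C_W\le C_w\le C$. Under (ii), $\E W\le\mu$, so some $y_0\in[0,\mu]$ gives $w=\max\{W,y_0\}$ mean $\mu$. Then $C_w(y)=\mu-y\le C(y)$ for $y\le y_0$, and $C_w(y)=C_W(y)\le C(y)$ for $y\ge y_0$. This proves (i) and the last claim.

For $X\ge0$, let $T_X(q)=\int_0^\infty\min\{q,\Prob(X>y)\}\,dy$, so that $T_x=T$. We have
\[
T_X(q)=\inf_{y\ge0}\{qy+C_X(y)\},\qquad C_X(y)=\max_{0\le q\le1}\{T_X(q)-qy\}.
\]
Thus (ii) is equivalent to $T_W\le T$. For $q\le L(0)$, $T_W(q)=pq+\int_0^b\min\{q,D_L\}$. Beyond $L(0)$, $T_W$ is constant and $T$ is increasing. So $T_W\le T$ is equivalent to (iii).
\end{proof}

Call $(p,L)$ \emph{attainable} when these conditions hold. Then $p+c\le\max\operatorname{supp}F$. Moreover, any pair $(p',L')$ whose variable $W'$ satisfies $C_{W'}\le C_W$ is attainable too.

\begin{proof}[Proof of Theorem~\ref{t:main}]
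By Proposition~\ref{p:guarantee} and Lemma~\ref{l:attain}, $\Pi^*$ is the supremum of $pL(m)$ over attainable pairs. It is positive. Indeed, take $y>m$ with $\alpha=\Prob(x\ge y)>0$, and $c\in(m,\min\{b,y\})$. The profile $\alpha(1-z/c)$ is attainable at price $y-c$ by full information.

Let $(p_n,L_n)$ be a maximizing sequence. By Helly's theorem, along a subsequence $p_n\to p$ and $L_n\to L$ pointwise. The limit is convex and decreasing with $L(m)>0$, so it is continuous on $(0,m]$. Replacing $L(0)$ by the weakly smaller number $L(0+)$ makes it a profile. The targets are monotone and converge to the continuous function $D_L$ on $(0,b)$, so they converge locally uniformly there. Hence $\Prob(W>y)\le\liminf\Prob(W_n>y)$ for almost every $y>0$. Fatou's lemma gives $C_W\le C$, and the supremum is attained.

The strategy in the theorem is optimal by Lemma~\ref{l:attain} and Proposition~\ref{p:guarantee}. Conversely, an optimal strategy has $D\ge D_L$ for a profile with $\Pi^*=pL(m)\le P(L)L(m)\le\Pi^*$.
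\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:finite}]
Let $x_1<\dots<x_n$ be the support, and let $(p,L)$ be optimal with top $c$. By convexity, $L(z)=V+\int_{(0,m]}(k-z)^+\,d\nu(k)$ for a positive measure $\nu$. Hold $p$, $V$, and $c$ fixed. Each of the $n+1$ numbers
\[
L(0),\quad R_L(c),\quad C_W(x_1),\ \dots,\ C_W(x_{n-1})
\]
is a constant plus the $\nu$-integral of a function of $k$. Richter's (1957) theorem states that the integrals of $N$ integrable functions against a positive measure are matched by a positive measure with at most $N$ atoms. Replace $\nu$ by such a measure.

The new profile has the same $V$. It has the same top, because its reflection is concave with the same values at $m$ and $c$. So its variable $W'$ satisfies $C_{W'}(x_i)\le C(x_i)$ for $i<n$, and $C_{W'}(x_n)=0$. Between support points $C$ is affine and $C_{W'}$ is convex. Below $x_1$, $C$ has slope $-1$ and $C_{W'}$ has slope at least $-1$. Hence $C_{W'}\le C$ everywhere.
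\end{proof}

\subsection{Proof of Theorem~\ref{t:affine}}

\subsubsection{Two Preliminary Results}

\begin{lemma}\label{l:area}
Let $j\in(m,b]$, $\gamma\ge\rho(j)$, and $k=m-\gamma(j-m)\ge0$. For every profile,
\[
\int_m^j(V-R_L)\le\gamma^{-2}\int_k^m(L-V),
\]
with equality if $L$ is affine.
\end{lemma}

\begin{proof}
Fix $u\in(0,j-m]$. By convexity, $(L(m-tu)-V)/t$ is increasing in $t$, and it is constant if $L$ is affine. At $t=\rho(m+u)\le\gamma$ it equals $V-R_L(m+u)$. So $V-R_L(m+u)\le(L(m-\gamma u)-V)/\gamma$. Integrate over $u$.
\end{proof}

\begin{lemma}\label{l:flat}
If $(p,L)$ is attainable and $c\le1-2s$, then $(p,\ell)$ is attainable for an affine profile $\ell$ with the same value at $m$ and the same top.
\end{lemma}

\begin{proof}
Let $\ell$ be the line through $(m,V)$ and $(c,R_L(c))$. By \eqref{e:pair}, it meets $L$ at $k=\kappa(c)$. Convexity and concavity give $D_L\ge\ell$ on $[0,k]$, $D_L\le\ell$ on $[k,m]$, and $D_L\ge\ell$ on $[m,c]$. In particular $\ell(0)\le L(0)$, so $\ell$ is a profile. Its top is $c$.

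Apply Lemma~\ref{l:area} to $L$ and to $\ell$, with $j=c$ and $\gamma=\rho(c)\le1$, and subtract:
\[
\int_m^c(D_L-\ell)\ge\gamma^{-2}\int_k^m(\ell-D_L)\ge\int_k^m(\ell-D_L).
\]
With the sign pattern above, this gives $\int_t^c(D_L-\ell)\ge0$ for all $t\in[0,c]$. Since also $\ell(0)\le L(0)$, replacing $L$ by $\ell$ weakly lowers $C_W$.
\end{proof}

\subsubsection{Sufficiency}

If $\xi\le1/2$, then $c\le b\le1-2s$, and Lemma~\ref{l:flat} shows that affine profiles are sufficient. Formula \eqref{e:two} is \eqref{e:price} evaluated at an affine profile.

Now suppose $s\le B_2(\xi)$. Since $b+m=m(1+\xi)/\xi$, this is equivalent to
\begin{equation}\label{e:B2}
2\sqrt m\le b+m .
\end{equation}
Let $(p,L)$ be optimal, and put $h=p+c\le1$. I find an attainable uniform profile with revenue at least $pV$. The uniform profile with intercept $\alpha'$ and top $c'\in(m,b]$, offered at price $h-c'$, yields
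\begin{equation}\label{e:unif}
\alpha'(h-c')(1-m/c').
\end{equation}
Its variable $W'$ is uniform on $[h-c',h]$ with probability $\alpha'$, and zero otherwise. The top $c_0=\sqrt{hm}$ maximizes \eqref{e:unif}, and \eqref{e:B2} gives $m<c_0\le b$. If $c=b$, then \eqref{e:B2} also gives
\begin{equation}\label{e:c0}
(h-c_0)(1-m/c_0)=(\sqrt h-\sqrt m)^2\ge h-b=p.
\end{equation}
By Lemma~\ref{l:flat}, only three cases need attention.

\emph{Case 1: $\xi\le1/2$ and $L(z)=\alpha(1-\theta z/b)$ with $0\le\theta<1$.} Here $c=b$. Given $W>0$, the law of $W$ is $\theta U[p,h]+(1-\theta)\delta_h$. The law $U[h-\theta b,h]$ has the same mean, and the crossing rule shows that it has smaller tail integrals. So the uniform profile with $\alpha'=\alpha$ is attainable at price $h-c'$ whenever $c'\ge\theta b$.

If $\theta b\le c_0$, take $c'=c_0$ and use \eqref{e:c0}. Otherwise take $c'=\theta b$, and use the identity
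\[
(h-tb)\Big(1-\frac{m}{tb}\Big)-p(1-t\xi)=\frac{1-t}{t}J(t),\qquad J(t)=b(t-\xi)-p\xi(1+t).
\]
The function $J$ is affine, $J(0)<0$, and $J(c_0/b)\ge0$ by \eqref{e:c0}. Hence $J(\theta)\ge0$, and \eqref{e:unif} is at least $\alpha p(1-\theta\xi)=pV$.

In the other two cases $\xi>1/2$, so $c\le b<2m$. Put $d=c-m$. Concavity of $R_L$ gives
\begin{equation}\label{e:S}
\Prob(W\ge y)\ge V\min\{1,(h-y)/d\}\qquad(0<y\le h).
\end{equation}

\emph{Case 2: $\xi>1/2$ and $c=b$.} Take $\alpha'=V$ and $c'=c_0$. Since $c_0>m>d$, \eqref{e:S} shows that $W$ stochastically dominates $W'$. Revenue is at least $pV$ by \eqref{e:c0}.

\emph{Case 3: $\xi>1/2$ and $1-2s<c<b$.} Here $R_L(c)=0$, so $L(0)\ge L(\kappa(c))=(1+\rho(c))V\ge2V$. Take
\[
c'=\frac{c+m}{2},\qquad \alpha'=\frac{2V(c+m)}{3c-m}\le2V,\qquad p'=h-c'=p+\frac d2 .
\]
Let $S_0$ equal $\alpha'$ on $(0,p]$ and the right side of \eqref{e:S} on $(p,h]$. Then $S_0(y)\le\Prob(W\ge y)$. Let $S'(y)=\Prob(W'\ge y)$. Both $S'$ and $S_0$ integrate to $V(c+m)/2$ over $(p,h]$. The difference $S'-S_0$ is zero on $(0,p]$ and decreasing on $(p,p+m]$. It is nonpositive on $[p+m,h]$, because $\alpha'/c'=4V/(3c-m)\le V/d$. The crossing rule gives $C_{W'}\le C_W$.

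Revenue \eqref{e:unif} equals $Vd(2p+d)/(3c-m)$. This is at least $pV$ if and only if $d^2\ge p(c+m)$. With $\varepsilon=1-c$ we have $p\le\varepsilon<2s$, so
\[
d^2-p(c+m)\ge(1-m)^2-\varepsilon(3-m)+2\varepsilon^2\ge(1-m)^2-2s(3-m).
\]
Let $\sigma=\sqrt m$. By \eqref{e:B2}, $\xi=m/b\le\sigma/(2-\sigma)$, and so $s\le\sigma(1-\sigma)^2/(2-\sigma)$. The last expression in the display is therefore at least $(1-\sigma)^4(2+\sigma)/(2-\sigma)\ge0$.

\subsubsection{Necessity}

Suppose $s>B_2(\xi)$, so that $b+m<2\sqrt m$. By \eqref{e:unif}, if the largest match value is $h>m$, uniform profiles yield at most $(\sqrt h-\sqrt m)^2$. For $F=\delta_1$, the profile $L\equiv1$ yields $1-b>(1-\sqrt m)^2$. This completes (i).

Suppose in addition that $\xi>1/2$, so that $b<2m$. Choose $h\in(b,\min\{1,2b\})$ with $b+m<2\sqrt{hm}$. This is possible because the inequality holds at both $h=1$ and $h=2b$. Then $p_0=h-b$ satisfies $(\sqrt h-\sqrt m)^2<p_0<b$. Choose $k>0$ small and $\lambda<1$ close to one, so that
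\[
x_0:=p_0+k<b,\qquad k+(1-\lambda)p_0\le2m-b,\qquad (\sqrt h-\sqrt m)^2<\lambda p_0 .
\]
Let $F=\lambda\delta_h+(1-\lambda)\delta_{x_0}$.

No attainable pair $(p,\ell)$ with $\ell$ affine yields more than $\lambda p_0$. This is clear if $p\le\lambda p_0$. If $p>p_0$, the top is at most $h-p<b$, so the profile is uniform and yields less than $\lambda p_0$. If $\lambda p_0<p\le p_0$, then $t=x_0-p$ lies in $(0,2m-b]$. Hence $(b+t)/2\le m$, and
\[
\lambda(h-x_0)=C(x_0)\ge\int_t^b\ell=(b-t)\,\ell\Big(\frac{b+t}2\Big)\ge(p+b-x_0)V.
\]
Since $b>x_0$, the ratio $p/(p+b-x_0)$ increases in $p$. Evaluating it at $p_0$ gives $pV\le\lambda p_0$.

Now charge $p_0$ and use $L(z)=V+\varepsilon(k-z)^+$, where
\[
V=\lambda+\frac{\varepsilon}{b-k}\int_m^b\frac{(k-\kappa(a))^+}{\rho(a)}\,da>\lambda .
\]
For small $\varepsilon>0$, $L(0)\le1$ and $R_L(b)>0$. By the choice of $V$, $C_W(x_0)=\int_k^bD_L=\lambda(b-k)=C(x_0)$. Also $C_W(h)=0$. As in the proof of Corollary~\ref{c:finite}, these two facts imply $C_W\le C$. Revenue is $p_0V>\lambda p_0$, which completes (ii). \qed

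\subsection{Proof of Theorem~\ref{t:weak}}

\subsubsection{A Preliminary Result}

If $F$ has a decreasing, right-continuous density $f$, then $\bar F$ is convex on $[0,\infty)$. It lies above the positive part of its tangent at $y$, so
\begin{equation}\label{e:tangent}
2f(y)C(y)\ge\bar F(y)^2 .
\end{equation}

\begin{lemma}\label{l:garble}
Let $F$ have a decreasing density. Let $S\ge0$ be decreasing and concave on $[y,h]$ and zero beyond $h$, with $S(y)=\bar F(y)$ and $\int_y^\infty S=C(y)$. Then Seller can reveal all $x<y$ and garble the other values so that $\Prob(w\ge t)=S(t)$ for $t\ge y$.
\end{lemma}

\begin{proof}
The function $S-\bar F$ is concave on $[y,h]$, zero at $y$, and nonpositive beyond $h$. The crossing rule gives $\int_t^\infty S\le C(t)$ for $t\ge y$, with equality at $t=y$. This is the feasibility condition for the prior conditioned on $x\ge y$.
\end{proof}

\subsubsection{The Upper Bound}

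The function $\chi$ is continuously differentiable, and
\begin{equation}\label{e:tau}
\tau(y):=\frac{\chi(y)}{\chi'(y)}=\begin{cases}y(2y-m)/m,&m\le y\le b/2,\\ y+b(1-2\xi)/(2\xi),&b/2\le y\le b.\end{cases}
\end{equation}
The function $\tau$ is strictly increasing, with $\tau(y)\ge y$, $\tau(m)=m$, and $\tau(b)=b/(2\xi)$.

By Theorem~\ref{t:affine}, some optimal pair has an affine profile $\ell(z)=V+\beta(m-z)$. Its target is at least $\ell$ on $[0,b]$, and $b\ge2m$. If $p\le m$, then $C(m)\ge\int_{m-p}^{m+p}\ell=2pV$, so $pV\le\chi(m)C(m)$.

Let $p>m$. For $0\le y\le p$ and $0\le j\le b$, put $N=p-y+j$. Then
\[
C(y)\ge(p-y)\ell(0)+\int_0^j\ell=NV+\beta(Nm-j^2/2).
\]
If $p\le\tau(b)$, choose $y$ with $\tau(y)=p$, and let $j=\min\{2y,b\}$. Then $Nm=j^2/2$ and $p/N=\chi(y)$, so $pV\le\chi(y)C(y)$. If $p>\tau(b)$, choose $y=j=b$. Then $N=p$ and $Nm\ge j^2/2$, so $pV\le C(b)=\chi(b)C(b)$.

\subsubsection{Final Step}

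Let $F$ have a decreasing density, and let $p=e(y^*)$. The derivative of $\log(\chi C)$ is $1/\tau-1/e$. So $p\le m$ if $y^*=m$, and $p\ge\tau(y^*)\ge y^*$ otherwise. Each distribution in the theorem is thus supported on $[y^*,\infty)$. Each has mean $y^*+p=\E[x\mid x\ge y^*]$, and a survival function that is concave from $y^*$ to the top of its support. By Lemma~\ref{l:garble}, the policy is feasible.

If $y^*>m$, then $D$ is the target of an affine profile with $V=\bar F(y^*)\chi(y^*)$. Revenue is $pV=\chi(y^*)C(y^*)$.

If $y^*=m$, let $\ell$ be the line with $\ell(m-p)=\bar F(m)$ and $\ell(m+p)=0$. Then $D=\max\{\ell,0\}$ on $[m-p,\infty)$. By \eqref{e:tangent}, the absolute slope $\bar F(m)/(2p)$ of $\ell$ is at most $f(m)$. Convexity then gives $D(z)=\bar F(p+z)\ge\ell(z)$ on $[0,m-p]$. By Proposition~\ref{p:guarantee}, revenue is at least $p\,\ell(m)=C(m)/2$. \qed

\subsection{Proof of Theorem~\ref{t:strong} and Corollary~\ref{c:gap}}

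Let $H'$ be any feasible distribution that guarantees demand $V'>0$ at price $p$, and let $D'$ be its function $D$. Take $L'$ from Proposition~\ref{p:guarantee}. If $j,\gamma,k$ are as in Lemma~\ref{l:area} and $\gamma\ge1$, then
\begin{equation}\label{e:mid}
\int_k^j(D'-V')\ge(1-\gamma^{-2})\int_k^m(L'-V')\ge0 .
\end{equation}

\subsubsection{Proof of Part (i)}

If $\mu\ge p+b$, no information guarantees demand one. Otherwise, by continuity, some $y\le p$ has $y+e(y)=p+b$. The threshold policy guarantees $\bar F(y)$. Apply \eqref{e:mid} with $j=b$, $\gamma=\xi/(1-\xi)$, and $k=0$. Since $D'(0)\ge V'$,
\[
(p+b-y)\bar F(y)=C(y)\ge(p-y)D'(0)+\int_0^bD'\ge(p+b-y)V'.
\]
Hence $V'\le\bar F(y)$.

\subsubsection{Proof of Part (ii)}

\emph{Existence.} If $0\le\beta\le f(p+k)$, then $L_{k,\beta}$ is convex. Along the path its value at $m$ is at least $Q(k)/2>0$, so it is a profile. Let $\Gamma(k,\beta)$ be the left side of \eqref{e:root} minus the right side. It is continuous, and $\Gamma(0,0)=bQ(0)-C(p)>0$. I use two observations.

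First, $\Gamma\le0$ if $k=m$ or $\beta=f(p+k)$. In either case the tangent $\ell$ to $Q$ at $k$ lies below $L=L_{k,\beta}$ and equals it on $[k,m]$. So $R_L\le\ell$, and $D_L\le Q$ on $[k,b]$.

Second, on segment (c) we have $\rho(r(k))\le1$ by \eqref{e:r}, so $2m-k\le r(k)$. If $\beta\le f(p+k)$, the target therefore falls linearly from $Q(k)$ at $k$ to zero at $2m-k$. Hence $\Gamma=Q(k)(m-k)-C(p+k)$.

If $\Gamma(\bar k,0)\le0$, there is a root on segment (a). Otherwise $\bar k<m$. Let $\beta_1=\min\{f(p+\bar k),\bar\beta(\bar k)\}$. If $\Gamma(\bar k,\beta_1)\le0$, there is a root with $k=\bar k$ and $0<\beta\le\beta_1$. If not, then $\beta_1=\bar\beta(\bar k)$ and $Q(\bar k)(m-\bar k)>C(p+\bar k)$. This inequality is reversed at $m$, so $Q(k)(m-k)=C(p+k)$ for some $k\in(\bar k,m)$. At this $k$, \eqref{e:tangent} gives $\bar\beta(k)\le f(p+k)$, and we have a root on segment (c).

\emph{Feasibility.} Fix a root, and let $L$, $V$, and $c$ be its profile, value at $m$, and top. The target is affine on $[k,\min\{c,r(k)\}]$ and concave on $[m,c]$, so it is concave on $[k,c]$. By \eqref{e:root} and Lemma~\ref{l:garble}, the policy is feasible. By Proposition~\ref{p:guarantee}, it guarantees $V$.

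\emph{Optimality.} On segments (a) and (b), let $j=r(k)\le c$ and $k_0=\kappa(c)\le k$. On segment (c), let $j=c=2m-k$ and $k_0=k$. Define the weight
\[
g(z)=\begin{cases}0,&z<k_0,\\ s(1-\xi)^2/(\xi-z)^3,&k_0\le z<k,\\ 1,&z\ge k.\end{cases}
\]
It is increasing, because $k_0<k$ implies $k\le\bar k$, and hence $\xi-k\ge\max\{s,1-\xi\}$.

If $k<m$, put $\gamma=(m-k)/(j-m)$. On segment (a), $\gamma=\rho(j)\ge1$. On segments (b) and (c), $\gamma=1\ge\rho(j)$. So \eqref{e:mid} gives $\int_k^j(D'-V')\ge0$. If $k=m$, this integral is zero.

By \eqref{e:r}, $g(z)=-r'(z)/\rho(r(z))$ on $[k_0,k)$. The substitution $z=\kappa(a)$ and the inequality $D'\ge D_{L'}$ give
\[
\int_{k_0}^kg\,(D'-V')+\int_j^c(D'-V')=\int_j^c\Big[\frac{D'(\kappa(a))-V'}{\rho(a)}+D'(a)-V'\Big]da\ge0 .
\]
Adding the two inequalities,
\begin{equation}\label{e:chain}
V'\int_0^cg\ \le\ \int_0^cgD'\ \le\ \int_0^\infty gD'\ \le\ \int_0^\infty gQ .
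\end{equation}
The last step holds because $\int_0^\infty gD'=\int\E_{H'}(w-p-t)^+\,dg(t)\le\int C(p+t)\,dg(t)$.

For the proposed policy every step is an equality. On $[k,j]$, its target is either constant or affine on an interval centered at $m$. On $[j,c]$, the bracket above vanishes by the definition of $R_L$. The target is zero beyond $c$. Finally, it equals $Q$ on $[0,k]$ and has the same integral as $Q$ on $[k,\infty)$, where $g=1$. Hence $V\int_0^cg=\int_0^\infty gQ$, and \eqref{e:chain} gives $V'\le V$. \qed

\subsubsection{Proof of Corollary~\ref{c:gap}}

The assumptions give $\xi>1/2$, $\bar k=m$, and $b\ge1/2$. At an optimal price, $p>0$, $C(p+m)>0$, and $e(p)\le(1-p)/2<b$. So part (ii) applies, with a root on segment (a). Since $\Gamma(0,0)>0$, we have $k>0$. Strict convexity of $Q$ on $[0,1-p]$ gives $\Gamma(m,0)<0$, so $k<m$. Then $\gamma=(\xi-k)/(1-\xi)>1$. Also $R_L(r(k))=V>0$ and $r(k)<b$, so $c>r(k)$ and $k_0<k$.

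Any optimal $H'$ makes \eqref{e:mid} and \eqref{e:chain} equalities. Since $g$ is strictly increasing on $(k_0,k)$, we get $\E_{H'}(w-y)^+=C(y)$ on $(p+k_0,p+k)$. Hence $H'=F$ there. Equality in \eqref{e:mid} with $\gamma>1$ forces $L'=V$ on $[k,m]$. Then $D'\ge V$ on $[k,r(k)]$ and $\int_k^{r(k)}(D'-V)=0$, so $D'$ is constant on $(k,r(k))$. \qed

\subsection{Proof of Corollary~\ref{c:cs}}

The derivative of $\chi C$ has the sign of $e-\tau$, which is strictly decreasing. So $y^*$ is unique, and it is continuous in $s$ by the maximum theorem. By \eqref{e:tau}, case (1) holds if and only if $e(b/2)\le b(1-\xi)/(2\xi)$, and case (3) holds if and only if $e(b)\ge b/(2\xi)$.

In each condition the left side is strictly decreasing in $b$ and the right side is strictly increasing. The left side is larger near $b=0$ and smaller near $b=1$. So each condition has a unique cutoff, $b_1$ and $b_2$ respectively. At $b_2$ we have $e(b_2/2)>e(b_2)>b_2(1-\xi)/(2\xi)$, so $b_2<b_1$. Set $s_i=\xi(1-b_i)$.

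As $s$ rises, $m$ and $b$ fall. In case (1), $y^*$ is the larger of $m$ and the root of $e(y)=y(2y-m)/m$, and both fall strictly. In case (2), $e(y^*)-y^*=b(1-2\xi)/(2\xi)$, so $y^*$ rises strictly. In case (3), $y^*=b$ falls strictly. The price $e(y^*)$ moves in the opposite direction to $y^*$. \qed

\end{document}
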